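\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\operatorname{F}}
\newcommand{\UF}{\underline{\operatorname{F}}}
\newcommand{\eg}{\underline{E}G}
\newcommand{\wt}{\operatorname{wt}}

\title[A Higman embedding theorem for proper actions]{A Higman embedding theorem for Bredon finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finitely generated subgroups of the groups which admit a finite type classifying space for proper actions. They are the recursively presented groups whose finite subgroups have bounded order and in which one can decide whether a given element of finite order is trivial. The last condition cannot be omitted. We also show that every finitely generated group with solvable word problem embeds in a group of type quasi-$\UF_\infty$. Both results follow from one theorem: every recursively presented group $G$ embeds in a group in which each finite subgroup is conjugate into $G$ and has a centraliser of type $\FF_\infty$.
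\end{abstract}

\maketitle

\section{Introduction}

\noindent A model for $\eg$, the classifying space for proper actions of a group $G$, is a $G$-CW-complex with finite stabilisers in which every finite subgroup has a contractible fixed point set. The group is of type $\UF_\infty$ if some model has finitely many orbits of cells in each dimension. For torsion-free groups this is the ordinary condition $\FF_\infty$. In general there is the following criterion of L\"uck.

\begin{theorem}\cite[Theorem 4.2]{lueck}\label{lueck}
A group is of type $\UF_\infty$ if and only if its finite subgroups fall into finitely many conjugacy classes and all of them have centralisers of type $\FF_\infty$.
\end{theorem}

\noindent Leary and Nucinkis \cite{LN} showed that neither requirement follows from $\FF_\infty$, even for virtually torsion-free groups. To deal with Thompson's groups, whose finite subgroups have unbounded order, Mart\'inez-P\'erez and Nucinkis \cite{MN} introduced type quasi-$\UF_\infty$. Here the condition on centralisers is kept, and one asks for finitely many conjugacy classes within each isomorphism type of finite subgroup. Many generalisations of Thompson's groups $T$ and $V$ have this property \cite{MN,MMN}.

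In this paper we ask what these conditions impose on subgroups. For finite presentability the answer is Higman's theorem \cite{higman}: a finitely generated group embeds in a finitely presented group exactly when it is recursively presented. For type $\FF_\infty$ progress is very recent. It is shown in \cite{OAI2} that every finitely generated group with solvable word problem embeds in a simple group of type $\FF_\infty$. That statement gives no information on finite subgroups or their centralisers. Our main result controls both.

\medskip\noindent{\bf Theorem \ref{main}.} {\sl Every countable recursively presented group $G$ embeds in a group $\Gamma$ such that every finite subgroup of $\Gamma$ is conjugate into $G$, and $C_\Gamma(H)$ is of type $\FF_\infty$ for every finitely generated $H\leq G$. In particular $\Gamma$ is of type $\FF_\infty$.}

\medskip\noindent Thus the condition on centralisers restricts subgroups no more than finite presentability does. The condition on conjugacy classes does restrict them. We say that a recursively presented group has \emph{decidable torsion} if there is an algorithm which, given a word representing an element of finite order, decides whether that element is trivial.

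\medskip\noindent{\bf Theorem \ref{characterisation}.} {\sl A finitely generated group embeds in a group of type $\UF_\infty$ if and only if it is recursively presented, has decidable torsion and has a bound on the orders of its finite subgroups.}

\medskip\noindent Decidability is a real restriction: in Example \ref{undecidable} we give a group of type $\FF_\infty$, all of whose finite subgroups have order at most $2$, which embeds in no group of type quasi-$\UF_\infty$. Without a bound on the orders we have:

\medskip\noindent{\bf Theorem \ref{quasi}.} {\sl Every countable recursively presented group $G$ with decidable torsion embeds in a group $\Gamma$ of type quasi-$\UF_\infty$, such that every finite subgroup of $\Gamma$ is conjugate into $G$ and every isomorphism between finite subgroups of $\Gamma$ is induced by conjugation.}

\medskip\noindent This applies to all finitely generated groups with solvable word problem.

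The group $\Gamma$ is an ascending HNN extension. Such extensions of universal groups were used by Baumslag, Dyer and Miller \cite{BDM} to obtain acyclic overgroups. The idea of reaching $\FF_\infty$ in this way, through a finite system of commuting copies of a group whose diagonal relations cancel, is one that we recall from the work of OpenAI accompanying \cite{OAI2}. As we recall it, that work also embeds every finitely presented group in a group of type $\FF_\infty$, and \cite{OAI1} uses the recursion theorem to produce a self-embedding. We claim none of this as new. We prove from scratch the version that we need, which is torsion-free and undistorted.

The difficulty specific to the Bredon setting is that the stable letter has to centralise the finite subgroups. So we need a group $U\geq G$ containing a suitable extension of itself \emph{over $G$}, and a universal group does not provide this. The recursion theorem gives a presentation for $U$. But a self-referential presentation could kill elements of $G$, or create torsion, for circular reasons. We exclude both by making the self-embedding expand lengths as well as the sizes of van Kampen diagrams.

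\medskip\noindent Section 2 contains a criterion for ascending HNN extensions to be of type $\FF_\infty$, and Section 3 a form of Higman's rope trick. In Section 4 we deal with torsion-free groups. The group $U$ is built in Section 5, and its relations and finite subgroups are analysed in Section 6. Section 7 contains the proofs of the theorems above.

\section{Tame homomorphisms and finiteness conditions}

\noindent For a non-empty set $Y$, let $EY$ be the realisation of the simplicial set whose $k$-simplices are the elements of $Y^{k+1}$. It is contractible. Let $A$ be a group and $S=S^{-1}$ a finite subset containing $1$. We denote by $E_SA\subseteq EA$ the subcomplex of simplices $(a_0,\ldots,a_k)$ with all $a_i^{-1}a_j\in S$. The group $A$ acts freely on $E_SA$, with finitely many orbits of cells in each dimension.

A map or homotopy into $EA$ is \emph{bounded} if its image lies in some $E_SA$. Its domain need not be compact or connected. A map is \emph{null} if it is boundedly homotopic to the constant map with value $1$. Homomorphisms preserve both notions. We have $E(A\times B)=EA\times EB$, and a map to this product is bounded exactly when both components are.

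\begin{definition}
A homomorphism $\alpha:A\to B$ is \emph{$n$-tame} if $\alpha z$ is null for every bounded map $z:Z\to EA$ from a CW-complex of dimension at most $n$.
\end{definition}

\noindent A composite is $n$-tame as soon as one of its factors is. If $B$ is finitely presented, then $E_SB$ is simply connected for all large balls $S$, so every homomorphism to $B$ is $1$-tame.

\begin{lemma}\label{torus}
Let $f:A\to A$ be an injective homomorphism which is $n$-tame for all $n$. Then the ascending HNN extension $A*_f$ is of type $\FF_\infty$.
\end{lemma}

\begin{proof}
We claim that for each $n$ there is a bounded cellular $f^{n+1}$-equivariant map $g_n:EA^{(n)}\to EA$. Take $g_0=f$. Given $g_n$, the map $fg_n$ is null-homotopic in some $E_SA$. Hence it extends, inside $E_SA$, over one $(n+1)$-cell from each orbit. Equivariance then defines $g_{n+1}$.

Let $n\geq2$ and $BA=EA/A$. Extending $g_n$ over $EA$ we get a cellular map $h:BA\to BA$ which induces $f^{n+1}$ and sends $BA^{(n)}$ into a finite subcomplex $Y\subseteq BA^{(n)}$. The mapping tori of composites $ab$ and $ba$ are homotopy equivalent. So the mapping torus of $h|_{BA^{(n)}}$ is equivalent to that of $h|_Y$, a finite complex. The mapping torus of $h$ is obtained by attaching cells of dimension greater than $n$, and it is a classifying space for $A*_{f^{n+1}}$. This group is therefore of type $\FF_n$, and it has finite index in $A*_f$.
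\end{proof}

\begin{lemma}\label{lifting}
Let $L_0\leq\ldots\leq L_n=L$ be groups and $\pi:L\to C$ a homomorphism with $\pi(L_0)=C$. Put $N_i=L_i\cap\ker\pi$ and assume that each inclusion $N_i\leq N_{i+1}$ is $n$-tame. Then every bounded map $z:Z\to EC$ with $\dim Z\leq n$ is boundedly homotopic to $\pi\tilde z$ for some bounded $\tilde z:Z\to EL$.
\end{lemma}

\begin{proof}
By cellular approximation we may assume that $z$ is the inclusion of $Z=(E_SC)^{(n)}$. Let $V_\tau\subseteq C$ be the vertex set of a cell $\tau$. We define $\tilde z$ by induction on skeleta, so that each closed $i$-cell $\tau$ is sent into $E(L_i\cap\pi^{-1}V_\tau)$. On vertices choose any lifts in $L_0$.

Choose lifts $\tilde v\in L_0$ of the elements $v\in S$. The map $l\mapsto l\,\widetilde{\pi(l)}{}^{-1}$ from $L_i\cap\pi^{-1}S$ to $N_i$ multiplies on the right by elements of a finite set. So the prism homotopy from the inclusion to this map carries bounded maps to bounded homotopies.

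Suppose that $\tilde z$ is defined and bounded on $Z^{(i)}$, with $i<n$. For each $(i+1)$-cell $\tau$ choose $l_\tau\in L_0$ with $\pi(l_\tau)\in V_\tau$. Then $1\in\pi(l_\tau)^{-1}V_\tau\subseteq S$. The maps $l_\tau^{-1}\tilde z|_{\partial\tau}$ form a single bounded map from a disjoint union of $i$-spheres. Push it into $EN_i$ by the prism homotopy, and then contract it boundedly in $EN_{i+1}$. Translating back by the $l_\tau$ gives the extension to $Z^{(i+1)}$.

Finally, both $z$ and $\pi\tilde z$ send each cell $\tau$ into the contractible subcomplex $EV_\tau$ of $E_SC$. So they are homotopic in $E_SC$.
\end{proof}

\section{Rope extensions}

\noindent The following construction is modelled on Higman's rope trick \cite{higman}, see also \cite[IV.7]{LS}. We write $|\cdot|$ for word length with respect to a given finite generating set.

\begin{definition}
Let $A$ be a group and $K$ a finitely generated torsion-free group. A \emph{rope} consists of a subgroup $H\leq A$, a group $L$, a homomorphism $\pi:L\to C_A(H)$ and an embedding $\iota:L\to K$. The \emph{rope extension} $D$ given by a family of ropes is the HNN extension of $A\times K$ with one stable letter $s$ for each rope and relations
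$$s\,h\,\iota(l)\,s^{-1}=h\,\pi(l)\,\iota(l)\qquad(h\in H,\ l\in L).$$
\end{definition}

\noindent Both sides define embeddings of $H\times L$ in $A\times K$, so $A\times K$ embeds in $D$. If $A$ is torsion-free, so is $D$. There is a retraction $\kappa:D\to K$ which kills $A$ and the stable letters.

\begin{lemma}\label{ropelength}
Let $\|\cdot\|:A\to[0,\infty)$ be subadditive with $\|1\|=0$. Assume that for each rope $\|h\|=0$ and $\|\pi(l)\|\leq c\,|\iota(l)|$ for all $h\in H$, $l\in L$. Suppose that $a\in A$ is written in $D$ as a product, in some order, of elements $a_1,\ldots,a_k\in A$, of $r$ generators of $K$ or their inverses, and of stable letters or their inverses. Then $\|a\|\leq\sum\|a_j\|+cr$.
\end{lemma}

\begin{proof}
The product traces a closed path in the Bass--Serre tree. Cutting at the visits to the base vertex splits it into letters from $A\times K$ and excursions. Each excursion represents an element $h\iota(l)$ or $h\pi(l)\iota(l)$ of an associated subgroup. Applying $\kappa$ shows that it contains at least $|\iota(l)|$ letters from $K$. Now take $A$-coordinates.
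\end{proof}

\begin{lemma}\label{ropenull}
Consider a rope for which $\iota$ is $n$-tame. Then $\pi$ is $n$-tame as a homomorphism from $L$ to $\langle\pi(L),K,s\rangle\leq D$.
\end{lemma}

\begin{proof}
Let $z:Z\to EL$ be bounded with $\dim Z\leq n$. Since $\iota z$ is null, $\pi z=(\pi z,1)$ is boundedly homotopic to $(\pi z,\iota z)$ in $E(\pi(L)\times K)$. This is the image of $\iota z$ under conjugation by $s$, so it is null.
\end{proof}

\section{A universal torsion-free group}

\noindent A recursive presentation has a countable decidable alphabet and a recursively enumerable set of relators. It is \emph{weighted} if each generator has a computable positive integer weight. The weight $\wt(w)$ of a word is the sum of the weights of its letters. The weight of an element is the least weight of a word representing it. Presentations are passed to algorithms by means of indices. The aim of this section is the following result.

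\begin{proposition}\label{universal}
There is a finitely presented torsion-free group $K$ with the following property. Given $n\geq1$ and a weighted presentation of a torsion-free group $L$, one can compute words defining an $n$-tame embedding $\iota:L\to K$ such that $\wt(l)\leq|\iota(l)|$ for all $l\in L$.
\end{proposition}

\noindent Finitely presented torsion-free groups containing all others were found by Belegradek and by Chiodo, see \cite{chiodo}. To control lengths we use a theorem of Ol'shanskii.

\begin{theorem}\cite{olshanskii}\label{olsh}
Every finitely generated recursively presented group is an undistorted subgroup of a finitely presented group.
\end{theorem}

\begin{lemma}\label{caseone}
There is a finitely presented torsion-free group $K$ which satisfies Proposition \ref{universal} for $n=1$.
\end{lemma}

\begin{proof}
Fix an alphabet with infinitely many letters of each weight. Every recursively enumerable set of words presents a group on this alphabet. The largest torsion-free quotient of this group is recursively presented, uniformly in the index: add $w$ as a relator whenever a positive power of $w$ is found to be trivial. Let $A_0$ be the free product of these quotients over all indices, with generators $x_1,x_2,\ldots$ of weights $m_1,m_2,\ldots$. Every weighted torsion-free group is a free factor of $A_0$, computably and with the same weights. As weights can be rescaled, it is enough to embed $A_0$ computably in a finitely presented torsion-free group so that $\wt\leq c\,|\cdot|$ for some constant $c$.

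Form a rope extension $A_1$ of $A_0$ using the free group on $a,b$ and one rope. For this rope $H=1$, the group $L$ is free on the $x_j$, the map $\pi$ is the natural one and $\iota(x_j)=b^ja^{m_j}b^{-j}$. Then $A_1$ is torsion-free and recursively presented. It is generated by $a,b$ and the stable letter $s_1$, since $x_j=s_1\iota(x_j)s_1^{-1}\iota(x_j)^{-1}$. By Lemma \ref{ropelength} we have $\wt\leq|\cdot|_{A_1}$ on $A_0$.

By Theorem \ref{olsh}, $A_1$ is undistorted in a finitely presented group $P$, which may have torsion. Take a finite presentation of $P$ whose generators include $a,b,s_1$. Let $F$ be the free group on its generators and $F_1\leq F$ the free group on $a,b,s_1$. The fibre product $B\leq F\times F$ over $P$ is finitely generated. So the double
$$K_0=(F\times F)*_B(F\times F)'$$
is finitely presented and torsion-free. The first projection on $F\times F$ and the second projection on $(F\times F)'$ induce a homomorphism $\theta:K_0\to P$.

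Let $K$ be the rope extension of $A_1$ by $K_0$ with one rope, given by $H=1$, the subgroup $L=\langle F_1\times1,(F_1\times1)'\rangle$ of $K_0$, and $\pi=\theta|_L$. It is torsion-free. A relator $r$ of $A_1$ satisfies $(r,1)=(r,1)'$ in $K_0$, and conjugating this equation by the stable letter yields $r=1$. So the relators of $A_1$ follow from the other relations, of which finitely many suffice. Thus $K$ is finitely presented. For some $c\geq1$ and all $l\in L$ we have $|\pi(l)|_{A_1}\leq c\,|\theta(l)|_P\leq c\,|l|_{K_0}$. Lemma \ref{ropelength} now gives $|\cdot|_{A_1}\leq c\,|\cdot|_K$ on $A_1$.
\end{proof}

\noindent Next we raise the degree of tameness. Let $\Theta$ be a finite connected cover, of girth at least $12$, of the graph having two vertices joined by four edges $0,1,2,3$. It exists because free groups are residually finite, and it is bipartite. The lifts of the edge $0$ are called \emph{diagonal} and the others \emph{coordinate} edges. Fix a vertex $v_*$.

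Let $A$ be a finitely presented torsion-free group. Put $A_v=A^3$ for each vertex $v\neq v_*$ and $A_{v_*}=A^4$. For each edge $x$ take a copy $A_x$ of $A$ and embed it in the groups at both ends of $x$. Use the full diagonal if $x$ is diagonal, and the $j$-th factor if $x$ lies over $j\in\{1,2,3\}$. Let $A_*$ be the fourth factor of $A_{v_*}$. We define $W(A)$ to be the colimit of this diagram of groups; there are no stable letters. It is finitely presented. We generate it by the copies of the generators of $A$ in $A_*$ and in the $A_x$.

\begin{lemma}\label{raise}
If $n\geq2$ and $\alpha:L\to A$ is $(n-1)$-tame, then the composite $L\to A\cong A_*\to W(A)$ is $n$-tame.
\end{lemma}

\begin{proof}
Let $z:Z\to EL$ be bounded with $\dim Z\leq n$. Within some $E_SA$, the map $\alpha z$ is homotopic to a map which factors through the wedge of spheres $Z/Z^{(n-1)}$, based at $1$. Let $T\subseteq W(A)$ be the union of the images of the sets $S^3\subseteq A_v$ and $S^4\subseteq A_{v_*}$. A class $\xi\in\pi_n(E_SA,1)$ has images $\xi_x$ and $\xi_*$ in $\pi_n(E_TW(A),1)$. In a product of copies of $E_SA$, the diagonal image of $\xi$ is the sum of its images in the factors. So at a vertex $v\neq v_*$ with edges $x_0,\ldots,x_3$ we get
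$$\xi_{x_0}=\xi_{x_1}+\xi_{x_2}+\xi_{x_3},$$
and at $v_*$ there is the extra summand $\xi_*$. Add these equations over one side of the bipartition and subtract those of the other side. The result is $\xi_*=0$. As $T$ does not depend on $\xi$, the lemma follows.
\end{proof}

\begin{lemma}\label{undistorted}
The group $W(A)$ is torsion-free, and $A_*$ embeds in it with $|a|_A\leq|a|_{W(A)}$.
\end{lemma}

\begin{proof}
The diagram is a simple complex of groups over the cone on $\Theta$, with trivial group at the apex. Subdivide $\Theta$ barycentrically. Give each triangle the angles $\pi/6$ at the apex, $\pi/2$ at the midpoint of an edge and $\pi/3$ at a vertex of $\Theta$. The corresponding links in the local developments have girth at least $24$, $4$ and $6$. The last bound holds because the subgroups $A_x$ of $A_v$ intersect trivially in pairs. By \cite[II.12.28]{BH}, the groups $A_v$ embed, and $W(A)$ acts on a complete CAT(0) complex with stabilisers conjugate into the $A_v$. Hence it is torsion-free.

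Let $1\neq a\in A_*$ be a product of $r$ generators or their inverses. Take a van Kampen diagram for this equation in which edges are labelled by elements of the $A_x$ or of $A_*$, and each face by a relation of some $A_v$. We call $x$, $*$ or $v$ the \emph{type} of the edge or face. One boundary edge is labelled $a$. Minimise first the number of faces and then the number of edges.

No face passes twice through a vertex. Otherwise the label of the enclosed subdiagram would be trivial in $W(A)$, hence in $A_v$, and the subdiagram could be deleted. Two faces of the same type do not meet at an interior vertex, since they could be merged by splitting that vertex. Interior edges have non-trivial labels, since otherwise they could be contracted. No interior vertex has degree $2$, since its edges could be merged. So the types of the faces around an interior vertex form an embedded cycle in $\Theta$. Thus such a vertex has degree at least $12$, and consecutive edges at it have different types. A face all of whose vertices are interior therefore has at least three sides.

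We now grow a rooted tree mapping to the dual graph. At each node we select a factor of the group $A_v$ of its face. An edge of that face is \emph{active} if its type is diagonal or is the selected factor. The root is the face containing the edge $a$. It is regarded as entered through that edge, and we select $A_*$. Each node has one child across each active interior edge other than its entry edge. If a node is entered through a coordinate edge, we select that coordinate. If it is entered through a diagonal edge, we select one of the factors $1,2,3$ which is not the type of either neighbouring edge.

Say that a dual path turns \emph{sharply} in a face if it uses two edges of that face which meet at an interior vertex. A sharp turn between the entry edge of a node and the edge to a child is possible only when the former is a coordinate edge and the latter is diagonal. So a descending path never makes two consecutive sharp turns. Hence a reduced path in the tree makes at most three consecutive sharp turns.

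Suppose that two nodes have the same face. A closest such pair gives a simple closed dual path which comes from a reduced path in the tree except at one corner. It bounds a disc divided into dual polygons with at least $12$ sides, whose interior vertices have degree at least $3$. By Greendlinger's lemma \cite[V.4]{LS}, some polygon has at least $9$ consecutive edges on the boundary of this disc. This gives $8$ consecutive sharp turns. At least four consecutive ones avoid the exceptional corner, a contradiction.

So distinct nodes have distinct faces. At each node, project the relation to the selected factor. This shows that the length in $A$ of the label of the entry edge is at most the sum of the lengths of the labels of the other active edges. Summing over the tree gives $|a|_A\leq r$.
\end{proof}

\begin{proof}(of Proposition \ref{universal})
Take $K$ from Lemma \ref{caseone}. By Lemma \ref{undistorted}, and Lemma \ref{caseone} applied to $W(K)$ with all weights equal to $1$, there is an embedding $\phi:K\cong K_*\to W(K)\to K$ with $|k|\leq|\phi(k)|$. Let $\iota_1:L\to K$ be given by Lemma \ref{caseone}. By Lemma \ref{raise}, the map $\iota=\phi^{n-1}\iota_1$ is $n$-tame.
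\end{proof}

\section{A group which is a rope extension of itself}

\noindent From now on fix $K$ as in Proposition \ref{universal} and a recursive presentation $G=\langle X_G\mid R_G\rangle$. Let $\Lambda$ be the set of pairs $\lambda=(H,n)$, where $H$ is a finite set of words over $X_G$ and $n\geq1$. Let $Y$ consist of the generators of $K$ and a letter $s_\lambda$ for each $\lambda\in\Lambda$. Put
$$X=X_G\sqcup Y^{(0)}\sqcup Y^{(1)}\sqcup\ldots,$$
where the $Y^{(i)}$ are copies of $Y=Y^{(0)}$. The \emph{shift} $\sigma$ fixes $X_G$ and sends $y^{(i)}$ to $y^{(i+1)}$. Letters of $X_G$ have \emph{size} $0$ and letters of $Y^{(i)}$ have size $100^i$. The size $\|w\|$ of a word is the sum of the sizes of its letters, so $\|\sigma w\|=100\|w\|$.

For a set $R$ of words over $X$ and a real number $m\geq0$, we denote by $R(m)$ the subgroup of the free group on $X$ generated by
$$\{uru^{-1}\mid r\in R,\ \|r\|\leq m,\ \|u\|\leq m\}.$$
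The union of these subgroups is the normal closure of $R$, and $uR(m)u^{-1}\subseteq R(m+\|u\|)$.

We shall cover centralisers by torsion-free groups $L$ in which a short relation only ever maps to a relation with a small diagram. Given $H$ and a weighted presentation of $L$, a \emph{mixed word} is a word in the elements of $H$, which get weight $0$, and the generators of $L$. It is a \emph{mixed relation} if its $H$-part is trivial in $G$ and its $L$-part is trivial in $L$. Given a word $\pi(x)$ over $X$ for each generator $x$ of $L$, we extend $\pi$ to mixed words by letting it fix the elements of $H$.

\begin{lemma}\label{cover}
Let $R\supseteq R_G$ be a recursively enumerable set of words over $X$, let $V=\langle X\mid R\rangle$ and let $(H,n)\in\Lambda$. From these data one can compute a weighted presentation of a torsion-free group $L$ and words $\pi(x)$ such that:
\begin{itemize}
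\item[i)] $\pi$ induces an epimorphism $L\to C_V(H)$ which satisfies the conclusion of Lemma \ref{lifting};
\item[ii)] $\|\pi(w)\|\leq\wt(w)$ for every mixed word $w$;
\item[iii)] $\pi(w)\in R(\wt(w))$ for every mixed relation $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate the words $c$ over $X$ which centralise $H$ in $V$. Let $L_0$ be free on corresponding letters $x_c$, and put $\pi(x_c)=c$. By searching, find a weight $\wt(x_c)\geq\|c\|$ such that the commutators $[h^{\pm1},c^{\pm1}]$, $h\in H$, lie in $R(\wt(x_c))$.

Suppose that $L_i$ has been constructed, and let $N_i$ be the kernel of $L_i\to V$. Present $N_i$ using as generators all the words $v$ in the generators of $L_i$ with $\pi(v)=1$ in $V$. Give the generator $v$ a weight $\nu(v)\geq\wt(v)$ with $\pi(v)\in R(\nu(v))$. Proposition \ref{universal} provides an $n$-tame embedding $\iota_i:N_i\to K$. Every $g\in N_i$ is then represented by a word $\hat g$ in the generators of $L_i$ with
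\begin{equation}\label{hat}
\wt(\hat g)\leq|\iota_i(g)|,\qquad\pi(\hat g)\in R(|\iota_i(g)|).
\end{equation}
Let $L_{i+1}$ be the rope extension of $L_i$ by a new copy of $K$ with relations $s\iota_i(g)s^{-1}=g\iota_i(g)$, $g\in N_i$. The new generators have weight $1$, and $\pi$ sends them to the empty word. By Lemma \ref{ropenull} the inclusion $N_i\leq N_{i+1}$ is $n$-tame. So $L=L_n$ is torsion-free and satisfies i) and ii).

Put $c_i=2^{i+1}-1$. We claim that $\pi(w)\in R(c_i\wt(w))$ whenever $w=1$ in $L_i$. This is clear for $i=0$. Let $w=1$ in $L_{i+1}$ and put $m=\wt(w)$. We remove the letters $s$ by Britton's lemma. A pinch has the form $s^{\pm1}w's^{\mp1}$, where $w'$ has $L_i$-part $v$ and its $K$-part $k$ represents some $\iota_i(g)$. For $sw's^{-1}$ we have $v=1$ in $L_i$, and we replace the pinch by $\hat gk$. For $s^{-1}w's$ we have $v=g$ in $L_i$, and we replace it by $k$.

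The sequence of $K$-letters never changes. An inserted word $\hat g$ has weight at most the number of $K$-letters in its pinch, and all earlier insertions within that pinch are deleted. So the total weight of the $L_i$-letters stays at most $m$. By \eqref{hat} and the claim for $L_i$, applied to $v$ or $v\hat g^{-1}$, both $\pi(v)$ and $\pi(\hat g)$ lie in $R(2c_im)$. The image under $\pi$ of the prefix before the pinch has size at most $m$. So each step multiplies $\pi(w)$ on the left by an element of $R((2c_i+1)m)=R(c_{i+1}m)$. At the end the $L_i$-part is trivial in $L_i$, and the claim follows.

Now let $w$ be a mixed relation. Moving its $H$-letters to the front multiplies $\pi(w)$ on the left by elements of $R(2\wt(w))$, by the choice of the weights $\wt(x_c)$. Its $H$-part lies in $R(0)$. Hence $\pi(w)\in R(2^{n+1}\wt(w))$. We obtain iii) by multiplying all the weights of $L$ by $2^{n+1}$.
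\end{proof}

\noindent For each $\lambda=(H,n)$ let $L_\lambda,\pi_\lambda$ be given by Lemma \ref{cover}. Apply Proposition \ref{universal} with the weights multiplied by $100$. This gives an $n$-tame embedding $\iota_\lambda:L_\lambda\to K$ with
\begin{equation}\label{gauge}
\wt(l)\leq|\iota_\lambda(l)|/100\qquad(l\in L_\lambda).
\end{equation}
By inserting cancelling pairs we also arrange that, for each generator $x$, the word $\iota_\lambda(x)$ has at least $100\wt(x)$ letters. Let $R'$ consist of the relators of $K$ together with the words
$$[k,\sigma y],\qquad[s_\lambda,h],\qquad s_\lambda\,\iota_\lambda(x)\,s_\lambda^{-1}\,\iota_\lambda(x)^{-1}\,\sigma(\pi_\lambda(x))^{-1}.$$
Here $k$ runs over the generators of $K$, $y$ over $X$, $\lambda=(H,n)$ over $\Lambda$, $h$ over $H$ and $x$ over the generators of $L_\lambda$. Then $\langle X\mid\sigma R\cup R'\rangle$ is a rope extension of $\langle\sigma X\mid\sigma R\rangle\cong V$.

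Let $R_e$ be the union of $R_G$ and the recursively enumerable set of words with index $e$, and let $R'_e$ be the corresponding set $R'$. An index of $R_G\cup\bigcup_{i\geq0}\sigma^iR_e'$ is computable from $e$. By Kleene's recursion theorem \cite[\S11.2]{rogers}, there is an $e$ which is itself an index of this set. From now on $R=R_e$ and $R'=R'_e$ for this $e$. Thus
$$R=R_G\cup\bigcup_{i\geq0}\sigma^iR'=\sigma R\cup R'.$$
We put $U=\langle X\mid R\rangle$, and record what has been shown.

\begin{proposition}\label{fixed}
The shift induces an injective endomorphism $f$ of $U$ which fixes the image of $G$ pointwise. The group $U$ is the rope extension of $f(U)$ by $K$ given by the ropes $(\langle H\rangle,L_\lambda,f\pi_\lambda,\iota_\lambda)$, $\lambda=(H,n)\in\Lambda$.\qed
\end{proposition}

\section{Relations and finite subgroups of $U$}

\noindent Proposition \ref{fixed} says nothing about the kernel of $G\to U$. This is where we need part iii) of Lemma \ref{cover}.

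\begin{proposition}\label{embeds}
The natural map $G\to U$ is injective.
\end{proposition}

\begin{proof}
Suppose not. Let $m$ be the least integer such that $R(m)$ contains a reduced word $g$ over $X_G$ which is non-trivial in $G$. Then $m>0$, since $R(0)$ consists of consequences of $R_G$. We shall find such a word in $R(18m/100)$, a contradiction.

\smallskip\noindent\emph{A plane graph.} Write $g$ as a product of generators $ur^{\pm1}u^{-1}$ of $R(m)$, and draw the corresponding bouquet of loops on stalks in the plane. Fix a spanning tree $T$. Every vertex is joined to the base vertex by a path in $T$ of size at most $2m$. Now reduce the outer label freely. At each cancellation add an edge with empty label, cutting off a face labelled $yy^{-1}$. We obtain a connected plane graph with the same vertices and with outer label $g$. Each bounded face is labelled by a relator of size at most $m$ or by a word $yy^{-1}$.

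Each bounded face contains either no letter $s_\lambda^{\pm1}$ from $Y^{(0)}$, or one such letter and its inverse. The outer label contains none. Joining the midpoints of these edges across the faces gives disjoint simple closed curves. Each curve belongs to one $\lambda=(H,n)$, and the faces along it spell a mixed word $w$. Applying $\kappa$ and using the injectivity of $\iota_\lambda$, we see that the $L_\lambda$-part of $w$ is trivial. Call the curve \emph{bad} if the $H$-part of $w$ is non-trivial in $G$.

For a path crossing no curve, the \emph{inner label} is obtained by deleting the letters of $K$ in $Y^{(0)}$ and applying $\sigma^{-1}$. Along one side of a curve the inner label is $\pi_\lambda(w)$. Along the other side it is the $H$-part of $w$.

\smallskip\noindent\emph{Chords.} Take two edges crossed by the same curve, and an arc of the curve between them. Let $h$ be the $H$-part of the word spelt by the arc and $l\in L_\lambda$ its $L_\lambda$-part, and let $\hat l$ be a word of least weight for $l$. A \emph{chord} is a new edge joining the ends of the two edges on a given side of the curve. Its inner label is $\pi_\lambda(h\hat l)$ or $h$, according to the side.

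Any path in the original graph between the two edges has image $\iota_\lambda(l)$ under $\kappa$. If it contains $r$ letters of $K$ in $Y^{(0)}$, then $\wt(\hat l)\leq r/100$ by \eqref{gauge}. So the label of the chord has size at most $r/100$, by Lemma \ref{cover} ii). Using $T$ we can always take $r\leq4m$. A single face along the curve spells a mixed word of weight at most $m/100$, because the words $\iota_\lambda(x)$ were padded. Consider a polygon with at most three sides, each a chord or the side of a single face along the curve, whose $H$-part is trivial in $G$. By Lemma \ref{cover} iii), its inner label lies in $R(12m/100)$.

\smallskip\noindent\emph{A new plane graph.} If there is a bad curve, choose an innermost one $\gamma$ and keep only the part of the graph inside it. Let $p_0,p_1,\ldots,p_k=p_0$ be the inner ends of the successive edges crossed by $\gamma$. Draw chords from $p_0$ to $p_1,\ldots,p_k$ on the outside, and take $p_0$ as base vertex. The last chord is the new outer boundary. Its label $g'$ is the $H$-part of the word spelt by $\gamma$. If there is no bad curve, keep the whole graph and its base vertex, and put $g'=g$. In both cases $g'$ is a word over $X_G$ which is non-trivial in $G$.

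None of the remaining curves is bad. For each outermost one, delete the edges that it crosses and everything inside it. This leaves a polygonal hole with one corner for each crossed edge. Whenever a path in $T$ from the original base vertex enters the curve through one edge and next leaves it through another, draw the corresponding chord in the hole. These chords do not cross, since two such passages which meet inside the curve have the same entry edge. Add further chords until every part of the hole has at most three sides.

Use inner labels throughout the resulting graph. An old face now has a freely trivial label, or is labelled by a relator of size at most $m/100$. So all bounded faces have labels in $R(12m/100)$.

Every vertex is joined to the base vertex by a path of size at most $6m/100$. Indeed, take its path in $T$ and replace the passages through holes by chords. If $\gamma$ exists, first discard the part of the path up to its last crossing of $\gamma$, and use a chord from $p_0$ in its place. That chord has size at most $4m/100$, and the rest has size at most $2m/100$.

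\smallskip\noindent\emph{Conclusion.} Choose a spanning tree of shortest paths in the new graph. For an oriented edge $d$ let $w_d$ be the label of the based loop through $d$ determined by this tree. The product of the $w_d$ around a bounded face lies in $R(18m/100)$. The edges outside the spanning tree are dual to a tree rooted at the outer face. Working from its leaves we find that every $w_d$ lies in the subgroup $R(18m/100)$. Hence so does $g'$.
\end{proof}

\noindent We may now regard $G$ as a subgroup of $U$. For $u\in U$ let $\|u\|$ be the least size of a word representing $u$. Then $\|u\|=0$ exactly when $u\in G$.

\begin{proposition}\label{torsion}
Every finite subgroup of $U$ is conjugate into $G$.
\end{proposition}

\begin{proof}
By Lemma \ref{cover} ii) and \eqref{gauge} we have $\|\pi_\lambda(l)\|\leq|\iota_\lambda(l)|/100$. Apply Lemma \ref{ropelength} to the function $f(u)\mapsto\|u\|$ on $f(U)$. This gives
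\begin{equation}\label{expand}
\|u\|\leq\|f(u)\|/100\qquad(u\in U).
\end{equation}

Let $Q\leq U$ be finite. We use induction on the integer $m=\max_{q\in Q}\|q\|$. If $m=0$, then $Q\leq G$. Otherwise consider the Bass--Serre tree of the rope extension of Proposition \ref{fixed}, with base vertex $v$. The group $Q$ fixes a vertex of the finite subtree spanned by $Qv$. This vertex lies on a geodesic $[v,qv]$ with $q\in Q$. So it equals $uv$ for a prefix $u$ of a word of least size representing $q$. Then $u^{-1}Qu\leq f(U)\times K$. As $K$ is torsion-free, $u^{-1}Qu=f(Q_1)$ for a finite subgroup $Q_1$.

By \eqref{expand} the elements of $Q_1$ have size at most $3m/100<m$. So $Q_1$ is conjugate into $G$. Since $f$ fixes $G$, the same holds for $f(Q_1)$, and hence for $Q$.
\end{proof}

\section{Bredon finiteness properties of the overgroups}

\begin{theorem}\label{main}
Every countable recursively presented group $G$ embeds in a group $\Gamma$ such that every finite subgroup of $\Gamma$ is conjugate into $G$, and $C_\Gamma(H)$ is of type $\FF_\infty$ for every finitely generated $H\leq G$. In particular $\Gamma$ is of type $\FF_\infty$.
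\end{theorem}

\begin{proof}
Let $\Gamma=\langle U,t\mid t^{-1}ut=f(u),\ u\in U\rangle$. It contains $G$ by Proposition \ref{embeds}. A finite subgroup of $\Gamma$ is conjugate into $U$, and so into $G$ by Proposition \ref{torsion}.

Let $H$ be a finite set of words over $X_G$ and put $C=C_U(H)$. Every element of $\Gamma$ has the form $t^aut^{-b}$ with $u\in U$, and $t$ centralises $H$. Hence $C_\Gamma(H)=\langle C,t\rangle$ is the ascending HNN extension of $C$ along $f|_C$. By Lemma \ref{torus} it is enough to show that $f:C\to C$ is $n$-tame for each $n\geq1$.

Put $\lambda=(H,n)$ and let $z:Z\to EC$ be bounded with $\dim Z\leq n$. By Lemma \ref{cover} i), $z$ is boundedly homotopic to $\pi_\lambda\tilde z$ for a bounded map $\tilde z:Z\to EL_\lambda$. By Lemma \ref{ropenull}, $f\pi_\lambda\tilde z$ is null in the group $\langle f(C),K,s_\lambda\rangle$. This group centralises $H$, so $fz$ is null in $C$.
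\end{proof}

\begin{theorem}\label{quasi}
Every countable recursively presented group $G$ with decidable torsion embeds in a group $\Gamma$ of type quasi-$\UF_\infty$, such that every finite subgroup of $\Gamma$ is conjugate into $G$ and every isomorphism between finite subgroups of $\Gamma$ is induced by conjugation.
\end{theorem}

\begin{proof}
The homomorphisms from finite groups to $G$ can be enumerated. As torsion is decidable, we can tell which of them are injective. For each pair of embeddings of the same finite group, adjoin a stable letter conjugating one to the other. The resulting HNN extension $G_1$ is recursively presented, and its finite subgroups are conjugate into $G$. Now apply Theorem \ref{main} to $G_1$.
\end{proof}

\begin{theorem}\label{characterisation}
For a finitely generated group $G$ the following are equivalent:
\begin{itemize}
\item[i)] $G$ embeds in a group of type $\UF_\infty$.
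\item[ii)] $G$ embeds in a finitely presented group with finitely many conjugacy classes of finite subgroups.
\item[iii)] $G$ is recursively presented, has decidable torsion and has a bound on the orders of its finite subgroups.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{lueck} shows that i) implies ii). Together with Theorem \ref{quasi} it shows that iii) implies i).

Assume ii), and call the overgroup $P$. Then $G$ is recursively presented and its finite subgroups have bounded order. Fix words $p_1,\ldots,p_k$ representing the conjugacy classes of non-trivial torsion elements of $P$. Given a word $w$ of finite order, search simultaneously for a proof that $w=1$ and for a proof that $w$ is conjugate in $P$ to some $p_j$. Exactly one of the searches succeeds.
\end{proof}

\begin{corollary}
Let $G$ be a finitely generated group with solvable word problem. Then $G$ embeds in a group of type quasi-$\UF_\infty$. It embeds in a group of type $\UF_\infty$ if and only if its finite subgroups have bounded order.\qed
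\end{corollary}

\begin{corollary}
Let $\mathcal C$ be a non-empty recursively enumerable class of finite groups, closed under subgroups and isomorphisms. There is a group of type quasi-$\UF_\infty$ whose finite subgroups are, up to isomorphism, exactly the members of $\mathcal C$, with one conjugacy class of each isomorphism type.
\end{corollary}

\begin{proof}
Apply Theorem \ref{quasi} to the free product of the groups in an enumeration of $\mathcal C$.
\end{proof}

\begin{example}\label{undecidable}
Let $I\subseteq\mathbb N$ be recursively enumerable but not recursive, and let
$$G=\langle x_0,x_1,\ldots\mid x_i^2\ (i\in\mathbb N),\ x_i\ (i\in I)\rangle.$$
Let $\Gamma$ be the group constructed in Theorem \ref{main}. Its finite subgroups have order at most $2$, and all their centralisers are of type $\FF_\infty$. It is finitely generated and has a recursive presentation on $X\cup\{t\}$. So each $x_i$ can be computably written in a finite generating set of $\Gamma$.

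Suppose that $\Gamma$ embeds in a finitely presented group with finitely many conjugacy classes of involutions. Then the argument of Theorem \ref{characterisation} decides whether $x_i=1$, that is, whether $i\in I$. Hence $\Gamma$ embeds in no group of type quasi-$\UF_\infty$.
\end{example}

\begin{remark}
Our results concern the number of cells in each dimension and not the dimension itself. The groups $\Gamma$ contain $K$, and hence free abelian groups of infinite rank. We do not determine the subgroups of groups with a cocompact model for $\eg$. Nor do we settle the Kropholler--Mislin conjecture, that a group acting properly on a finite dimensional contractible complex has a finite dimensional model for $\eg$.
\end{remark}

\end{document}
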